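\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BN}{\mathbb N}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conventions}{Conventions}

\title{On the normal cone and the Behrend function of a tower}
\author{Claude}
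\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{tower} is a product of nested curvilinear ideals in $\BC[x,y]$. Graffeo and Ricolfi computed the Behrend function of a tower by toric geometry, and Polini, Sammartano and Ulrich later deduced their formula from the theory of complete ideals. We derive it from the definition, using one identity between monomials: the normal cone is supported on a chain of coordinate planes, and inverting the two coordinates of a plane displays its multiplicity. The proof needs no normality statement, no valuation theory and no toric geometry.

A separate short argument computes the Behrend function of every monomial fat point, in any embedding dimension.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Overview and aim of the paper}
Behrend \cite{Beh} attached to each scheme $X$ of finite type over $\BC$ a constructible function $\nu_X\colon X(\BC)\to\BZ$, by means of which Donaldson--Thomas invariants become weighted Euler characteristics. When $X\subset\BA^N$ is a fat point, $\nu_X$ is a single integer, the \emph{Behrend number}. It is the sum of the multiplicities of the irreducible components of the normal cone $C_{X/\BA^N}$.

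The systematic study of this number began with Graffeo and Ricolfi \cite{GR}. Their main formula, \cite[Thm.~A]{GR}, concerns the ideals they named towers. To prove it, they identify the blowup along a complete tower with an iterated blowup at points and compute in toric charts. They then reach a general tower by contracting curves, using normality and Zariski's Main Theorem.

The shortest earlier proof known to us is that of Polini, Sammartano and Ulrich \cite[Ex.~3.8]{PSU}. Its final calculation is brief, but it has three inputs:
\begin{itemize}
\item[$\circ$] the expression of the Behrend number of a normal ideal through its Rees valuations \cite[Cor.~3.1]{PSU};
\item[$\circ$] Zariski's theory of complete ideals, which shows that a tower is normal;
\item[$\circ$] the determination of the Rees valuations of a product of simple complete ideals, quoted from Lipman in \cite[Ex.~3.6]{PSU}.
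\end{itemize}
Our aim is to dispense with all three. We write down the coordinate ring of a dense open subset of the normal cone and read the answer from it.

\subsection{Main results}
The first statement is \cite[Thm.~A]{GR}. We write $\mm=(x,y)\subset\BC[x,y]$.

\begin{thm}[Lemma \ref{lemma:generators} and Theorem \ref{thm:tower}]\label{thm:A}
Fix integers $1\leq i_1<\cdots<i_s$ and a polynomial $f\in\BC[y]$ with $f(0)=0$. The ideal $K=\prod_{k=1}^s\bigl((x+f(y))+\mm^{i_k}\bigr)$ satisfies
\[
\dim_\BC\BC[x,y]/K=\sum_{k=1}^s\sum_{j=1}^k i_j,\qquad
\nu_{\BC[x,y]/K}=\sum_{k=1}^s\sum_{j=1}^k i_j+\sum_{k=1}^{s-1}(s-k)i_k.
\]
If $i_k=k$ for all $k$, these numbers are $\binom{s+2}{3}$ and $s(s+1)(2s+1)/6$.
\end{thm}

The condition $f(0)=0$ is implicit in \cite{GR}, as $K=(1)$ otherwise. The bound $\deg f<i_s$ imposed there is not needed.

Theorem \ref{thm:A} is proved in full in Section \ref{sec:towers}. In Section \ref{sec:monomial}, which is independent of it, we show that normalisation can be avoided for all monomial ideals.

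\begin{thm}[Theorem \ref{thm:monomial}]\label{thm:B}
Let $X\subset\BA^N$ be a fat point defined by a monomial ideal $I$. For a bounded facet $F$ of the Newton polyhedron of $I$, let $\Lambda_F\subset\BZ^N$ be the subgroup generated by the exponents $u\in F$ of monomials $x^u\in I$. Then
\[
\nu_X=\sum_F\,[\BZ^N:\Lambda_F].
\]
\end{thm}

Formulas for this number, in terms of greatest common divisors of determinants, are due to Polini--Sammartano--Ulrich \cite[\S\,4]{PSU}, who use Rees valuations and Ehrhart theory, and independently to Rezaee \cite{Rez}. So here too our contribution is the proof. As corollaries we recover \cite[Thms.~B and C]{GR}. The remaining result announced in that paper, \cite[Thm.~D]{GR}, transfers the calculation to the normalised blowup by a standard formula for orders of vanishing. We neither use it nor reprove it.

\subsection{Related work}
Several of our ingredients have appeared before. Lemma \ref{lemma:generators} is in \cite{GR}, and we include its proof. The Rees algebras of ideals such as monomial towers are presented by Conca, De Negri, Jayanthan and Rossi \cite[\S\,6]{CDJR}, and their fibre cones by Herzog, Qureshi and Mohammadi Saem \cite{HQS}. In particular, the relation \eqref{eqn:quadric} and the resulting chain of planes are not new. We only need that this relation holds, and never a full set of relations. Writing $x$ as a unit times $y^{i_k}$ corresponds to the overlap of two toric charts in \cite{GR}, and to a monomial valuation in \cite{PSU}. The simplification comes from making this substitution in the Rees algebra itself.

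In the monomial case, the link between minimal primes and bounded faces is found in \cite{Sin,PSU,Rez}. Our calculation of the multiplicities is modelled on the theory of toric initial ideals and of algebras with one-dimensional graded pieces, for which see \cite[Chs.~8 and 10]{Stu}.

\begin{conventions}
The ground field is $\BC$, and $0\in\BN$. A \emph{fat point} is the spectrum of a local $\BC$-algebra $B$ of finite dimension as a vector space, and $\nu_B$ stands for $\nu_{\Spec B}$. The multiplicity $\mult_DC$ of an irreducible component $D$ of a scheme $C$ is the length of the local ring of $C$ at the generic point of $D$.
\end{conventions}

\section{Background material}\label{sec:background}

Let $X\subset\BA^N$ be defined by an ideal $I\subset A=\BC[x_1,\ldots,x_N]$, with Rees algebra $R=A[It]\subset A[t]$. The \emph{normal cone} of $X$ is
\[
C=C_{X/\BA^N}=\Spec\bigoplus_{n\geq0}I^n/I^{n+1}=\Spec R/IR,
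\]
and it has a projection $\pi\colon C\to X$. By definition \cite[\S\,1]{Beh}, $\nu_X$ is the local Euler obstruction of the cycle $\sum_D(-1)^{\dim\pi(D)}(\mult_DC)[\pi(D)]$, where $D$ runs through the irreducible components of $C$. If $X$ is a fat point, then each $\pi(D)$ is a reduced point, whose Euler obstruction is $1$. The definition therefore reads
\begin{equation}\label{eqn:nu}
\nu_X=\sum_{D\subset C}\mult_DC.
\end{equation}
Nothing else about the Behrend function will be used.

\section{Towers and their normal cones}\label{sec:towers}

\subsection{Generators and colength}
Let $K$ be as in Theorem \ref{thm:A}. The automorphism $x\mapsto x-f(y)$, $y\mapsto y$ of $\BC[x,y]$ preserves $\mm$ and carries the $k$-th factor of $K$ to $(x)+\mm^{i_k}=(x,y^{i_k})$. So we may assume
\[
K=\prod_{k=1}^s(x,y^{i_k}).
\]
For $0\leq k\leq s$, set $b_k=i_1+\cdots+i_k$ (so that $b_0=0$) and $m_k=x^{s-k}y^{b_k}$.

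\begin{lemma}\label{lemma:generators}
We have $K=(m_0,\ldots,m_s)$ and $\dim_\BC\BC[x,y]/K=b_1+\cdots+b_s$.
\end{lemma}

\begin{proof}
Taking the power of $y$ from $k$ of the factors and $x$ from the others gives a multiple of $m_k$, and it gives $m_k$ itself if we use the first $k$ factors. Hence the $m_k$ generate $K$. The monomials outside $K$ are then the $x^{s-k}y^b$ with $1\leq k\leq s$ and $0\leq b<b_k$.
\end{proof}

\subsection{The Behrend number of a tower}
Put $z_k=m_kt$. The Rees algebra and the normal cone of $K$ are
\[
R=\BC[x,y,z_0,\ldots,z_s]\subset\BC[x,y,t],\qquad C=\Spec R/KR.
\]
As $x$ and $y$ are nilpotent on $C$, the functions $z_0,\ldots,z_s$ embed $C_\red$ as a closed subset of $\BA^{s+1}$. For $1\leq k\leq s$, let $\Pi_k\subset\BA^{s+1}$ be the plane on which all coordinates other than $z_{k-1}$ and $z_k$ vanish. The whole calculation rests on the identity
\begin{equation}\label{eqn:key}
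\frac{z_k}{z_{k-1}}=\frac{y^{i_k}}{x}\qquad\text{in }\BC(x,y,t).
\end{equation}

\begin{example}
Take $K=(x,y)(x,y^2)=(x^2,xy,y^3)$. Since $z_0z_2=yz_1^2$, the set $C_\red$ lies in $\Pi_1\cup\Pi_2$. Where $z_0z_1\neq0$, the function $x$ is a unit times $y$, and $K$ becomes $(y^2)$. Where $z_1z_2\neq0$, it is a unit times $y^2$, and $K$ becomes $(y^3)$. The Behrend number will be $2+3=5$.
\end{example}

\begin{theorem}\label{thm:tower}
The irreducible components of $C$ are $\Pi_1,\ldots,\Pi_s$, and $\Pi_k$ has multiplicity
\[
e_k=\sum_{j=1}^s\min\{i_j,i_k\}=b_k+(s-k)i_k.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} For $1\leq j<k\leq s$, dividing two instances of \eqref{eqn:key} gives
\begin{equation}\label{eqn:quadric}
z_{j-1}z_k=y^{i_k-i_j}z_jz_{k-1}.
\end{equation}
The right hand side vanishes on $C_\red$, because $i_k>i_j$. So two coordinates whose indices differ by at least $2$ are never both nonzero at a point of $C_\red$. This means that $C_\red\subset\Pi_1\cup\cdots\cup\Pi_s$.

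\smallskip
\textbf{Step 2.} Fix $k$ and consider the ring
\[
S=\BC[y,z_{k-1}^{\pm1},z_k^{\pm1}]\subset\BC(x,y,t).
\]
By \eqref{eqn:key}, $x$ lies in $S$, where it is a unit times $y^{i_k}$. Therefore $m_k=x^{s-k}y^{b_k}$ is a unit times $y^{e_k}$, and
\[
KS=\prod_{j=1}^s(y^{i_k},y^{i_j})S=y^{e_k}S=m_kS.
\]
In particular every $z_j=(m_j/m_k)z_k$ lies in $S$, so that $S=R[(z_{k-1}z_k)^{-1}]$. The fraction field of $S$ is thus $\BC(x,y,t)$, which forces $y,z_{k-1},z_k$ to be algebraically independent. The open subscheme $\{z_{k-1}z_k\neq0\}$ of $C$ is then
\[
\Spec S/KS=\Spec\BC[y]/(y^{e_k})\times\Spec\BC[z_{k-1}^{\pm1},z_k^{\pm1}].
\]
It is irreducible of dimension $2$, with multiplicity $e_k$. By Step 1 its support lies in $\Pi_k$, so it is dense there. Hence $C_\red=\Pi_1\cup\cdots\cup\Pi_s$ and $\mult_{\Pi_k}C=e_k$.
\end{proof}

By \eqref{eqn:nu}, we obtain
\[
\nu_{\BC[x,y]/K}=\sum_{k=1}^sb_k+\sum_{k=1}^{s-1}(s-k)i_k.
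\]
When $i_k=k$, the two sums are $\binom{s+2}{3}$ and $\binom{s+1}{3}$, with total $s(s+1)(2s+1)/6$. Together with Lemma \ref{lemma:generators}, this proves Theorem \ref{thm:A}.

\section{The general monomial case}\label{sec:monomial}

\subsection{Newton polyhedra}
Let $I\subsetneq A=\BC[x_1,\ldots,x_N]$ be a monomial ideal of finite colength, and put $\Gamma=\{u\in\BN^N\mid x^u\in I\}$. The \emph{Newton polyhedron} $Q_I\subset\BR^N_{\geq0}$ is the convex hull of $\Gamma$. It is stable under adding $\BR^N_{\geq0}$, meets every coordinate axis and misses the origin. Consequently
\[
Q_I=\{u\in\BR^N_{\geq0}\mid\lambda_F(u)\geq1\text{ for all bounded facets }F\},
\]
where $\lambda_F$, the linear form equal to $1$ on $F$, has positive coefficients. Dividing a nonzero $u\in\BR^N_{\geq0}$ by $\min_F\lambda_F(u)$ shows that $u$ lies in the cone over some bounded facet.

From now on $F$ denotes a bounded facet. It is the convex hull of the finite set $\Gamma_F=\Gamma\cap F$, which spans $\BR^N$. We write $M_F$ for the monoid, and $\Lambda_F$ for the group, generated by $\Gamma_F$.

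For $u\in\BN^N$, let $o(u)$ be the largest $n$ with $x^u\in I^n$. Then $o(u+v)\geq o(u)+o(v)$, and
\begin{equation}\label{eqn:order}
o(u)\leq\lambda_F(u),\qquad\text{with equality if and only if }u\in M_F.
\end{equation}
Indeed, $u$ is the sum of $o(u)$ elements of $\Gamma$ and a remainder in $\BN^N$. Applying $\lambda_F$ gives the inequality, and equality forces those elements to lie on $F$ and the remainder to vanish. Conversely, a sum $u$ of $n$ elements of $\Gamma_F$ has $o(u)\geq n=\lambda_F(u)$.

\subsection{The general formula}
The ring $G=\bigoplus_nI^n/I^{n+1}$ is graded by exponents. It has a basis $(g_u)_{u\in\BN^N}$, where $g_u$ is the class of $x^u$ in $I^{o(u)}/I^{o(u)+1}$, and
\begin{equation}\label{eqn:product}
g_ug_v=\begin{cases}g_{u+v}&\text{if }o(u+v)=o(u)+o(v),\\0&\text{otherwise.}\end{cases}
\end{equation}
As in Section \ref{sec:towers}, we find the components and then invert the generators that survive on one of them.

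\begin{theorem}\label{thm:monomial}
The minimal primes of $G$ are the pairwise distinct subspaces
\[
\pp_F=\langle\,g_u\mid u\notin M_F\,\rangle_\BC,
\]
and $G_{\pp_F}$ has length $[\BZ^N:\Lambda_F]$. In particular, $\nu_{A/I}=\sum_F[\BZ^N:\Lambda_F]$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $\varphi\colon G\to\BC[M_F]\subset A$ be the linear map sending $g_u$ to $x^u$ if $u\in M_F$, and to $0$ otherwise. By \eqref{eqn:order}, the equalities $o(u)+o(v)=o(u+v)=\lambda_F(u+v)$ hold exactly when $u,v\in M_F$. So $\varphi$ is a ring homomorphism by \eqref{eqn:product}, and its kernel $\pp_F$ is prime. If $F'\neq F$, there is some $u\in\Gamma_F\smallsetminus F'$, and then $g_u\in\pp_{F'}\smallsetminus\pp_F$. Hence there are no inclusions among these primes.

Their intersection is spanned by the $g_u$ with $u$ in none of the monoids $M_F$. Such a $u$ is a rational point of the cone generated by some $\Gamma_F$, so $nu\in M_F$ for some $n\geq1$. Then $o(nu)=n\lambda_F(u)>n\,o(u)$, that is, $g_u^n=0$. Thus $\bigcap_F\pp_F$ is the nilradical, and the $\pp_F$ are the minimal primes.

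\smallskip
\textbf{Step 2.} Fix $F$ and let $\sigma$ be the sum of the elements of $\Gamma_F$. All coordinates of $\sigma$ are positive, and $g_\sigma=\prod_{u\in\Gamma_F}g_u$. Consider the $\BZ^N$-graded ring $H=G[g_\sigma^{-1}]$. By Step 1, its only minimal prime is $\pp_FH$.

We claim that $\dim_\BC H_w=1$ for every $w\in\BZ^N$. The space $H_w$ is the direct limit of the lines $\BC g_{w+n\sigma}$, for $n\gg0$, under multiplication by $g_\sigma$. The integers
\[
o(w+n\sigma)-n\,o(\sigma)
\]
are nondecreasing in $n$, and by \eqref{eqn:order} they are at most $\lambda_F(w)$. So they are eventually constant. By \eqref{eqn:product}, the transition maps are then eventually bijective, and the claim follows.

Put $L=\bigoplus_{w\in\Lambda_F}H_w$. Since $H$ has a homogeneous unit in each degree $w\in\Lambda_F$, the claim shows that $H$ is a free $L$-module, with one basis element for each coset of $\Lambda_F$ in $\BZ^N$. It also shows that $L$ maps isomorphically onto $H/\pp_FH=\BC[\Lambda_F]$. Let $\kappa$ be the fraction field of $L$. The localisation $H\otimes_L\kappa$ is a $\kappa$-algebra of dimension $[\BZ^N:\Lambda_F]$. Its only prime is the extension of $\pp_F$, with residue field $\kappa$. Hence it is $G_{\pp_F}$, and its length equals its dimension over $\kappa$. The last assertion follows from \eqref{eqn:nu}.
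\end{proof}

\subsection{Consequences in the plane}
The integral closure $\overline J$ of a monomial ideal $J$ is spanned by the monomials with exponent in $Q_J$ \cite[Prop.~1.4.6]{HS}. For positive integers $\alpha,\beta$, let $\nn_{\alpha,\beta}\subset\BC[x,y]$ be the integral closure of $(x^\alpha,y^\beta)$.

\begin{corollary}[{\cite[Thm.~B]{GR}}]
The Behrend number of $\nn_{\alpha,\beta}$ is $\alpha\beta/\gcd(\alpha,\beta)$.
\end{corollary}

\begin{proof}
Set $\delta=\gcd(\alpha,\beta)$. The only bounded edge $F$ joins $(\alpha,0)$ to $(0,\beta)$, and $\Gamma_F$ consists of all its lattice points. So $\Lambda_F$ has basis $(\alpha,0)$, $(-\alpha/\delta,\beta/\delta)$, and its index is $\alpha\beta/\delta$.
\end{proof}

\begin{corollary}[{cf.~\cite[Thm.~C]{GR}}]
Let $J\subsetneq\BC[x,y]$ be a monomial ideal of finite colength. There is a factorisation $\overline J=\prod_{k=1}^r\nn_{\alpha_k,\beta_k}^{\delta_k}$, unique up to order, with $\delta_k\geq1$ and distinct coprime pairs $(\alpha_k,\beta_k)$. Its $r$ factors correspond bijectively to the irreducible components of the exceptional divisor of the blowup of $\BA^2$ along $J$.
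\end{corollary}

\begin{proof}
The Newton polygon of a product is the Minkowski sum of those of the factors. So a product $P$ of the stated form has $Q_P=Q_J$ exactly when the $\delta_k(-\alpha_k,\beta_k)$ are the vectors of the bounded edges of $Q_J$. This determines the factors, matches them with the edges, and gives $P\subset\overline J$.

For the reverse inclusion, list the lattice points on the bounded edges as $(p_j,q_j)$, with $p_0>\cdots>p_n=0$. Then $P=\prod_{j=1}^n\nn_{p_{j-1}-p_j,\,q_j-q_{j-1}}$. A minimal monomial generator $x^py^q$ of $\overline J$ has $p_j\leq p\leq p_{j-1}$ for some $j$, and $(p,q)$ lies on or above the $j$-th segment. Thus $x^{p-p_j}y^{q-q_{j-1}}$ belongs to the $j$-th factor, while $x^{p_j}y^{q_{j-1}}$ belongs to the product of the others. Hence $P=\overline J$.

Finally, the exceptional divisor is $\Proj\bigoplus_nJ^n/J^{n+1}$. No $\pp_F$ contains $J/J^2$, so by Theorem \ref{thm:monomial} its components also correspond to the bounded edges of $Q_J$.
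\end{proof}

\end{document}
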